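\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ps}[2]{#1[\![#2]\!]}
\newcommand{\sumv}{{\sum_v}'}
\DeclareMathOperator{\Sin}{Sin}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
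\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Height bounds for global relations]{Height bounds for global relations between G-functions: the optimal bound outside a finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the height bound of Bombieri, Andr\'e and Orr for points at which G-functions satisfy global relations. For $\kappa$ relations among $\lambda$ monomials, the factor $\lambda^3/\kappa^2$ is lowered to $\lambda^2/\kappa$. Outside a finite set of explicitly bounded size, the height is at most $\frac{\lambda}{\kappa}(1+\sqrt{1-\kappa/\lambda})(\rho+\eps)$, where $\rho$ is the global radius, and this constant is best possible for all $\kappa$ and~$\lambda$. For strongly non-trivial relations of any fixed degree, the limit superior of the heights is exactly~$\rho$.
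\end{abstract}

\maketitle

\section{Introduction}

Let $y_1,\dotsc,y_\mu$ be G-functions. An algebraic number $\xi$ of large height is small at some places, and the series can be evaluated at $\xi$ at each of these places. A homogeneous polynomial which vanishes on all such evaluations is called a global relation at~$\xi$. Bombieri \cite{Bom81} showed that, apart from specialisations of identities between the $y_i$, global relations of a given degree occur only at points of bounded height. In the form given to it by Andr\'e \cite{And89}, this theorem underlies many recent results on unlikely intersections; see \cite{And25}. Orr \cite{Orr26} has made the bound explicit.

This paper improves that bound at all points, and determines the best possible bound once finitely many points are set aside.

\subsection{Height bounds for relations between G-functions}

We use the input data of \cite{Orr26}, recalled in section~\ref{ssec:setup}. The vector $y=(y_1,\dotsc,y_\mu)^t$ has size at most $\sigma_y$. It solves a differential operator $\Lambda$ of size at most $\sigma_\Lambda$, with at most $s$ non-apparent finite singularities, of total height at most~$H$. Relations are required to hold inside radii $r_v$ with
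\[ \rho_0:=\sumv\log^+(1/r_v)\le\rho . \]
Throughout, a \textbf{point} $\xi$ means a non-zero algebraic ordinary point of~$\Lambda$, with no restriction on its degree. We write
\[ \sigma_{y,\delta}=(\log\delta+1)\sigma_y,\qquad \sigma_{\Lambda,\delta}=(\log\delta+1)\sigma_\Lambda . \]

Fix $\lambda$ monomials of degree $\delta$ whose values at $y$ span a $\Qbar(X)$-vector space closed under $d/dX$, and let $1\le\kappa<\lambda$. Let $\Xi$ be the set of points at which the $\Qbar$-span of these monomials contains $\kappa$ global relations, linearly independent modulo trivial relations. The main theorem of \cite{Orr26} is as follows.

\begin{theorem}[{\cite[Thm.~4.2]{Orr26}}]\label{orr}
Every $\xi\in\Xi$ satisfies
\[ h(\xi)<8s\frac{\lambda^2}{\kappa^2}\bigl(\lambda-\tfrac12\bigr)(\sigma_{y,\delta}+\rho)+6\frac{\lambda}{\kappa}\log2+\frac{\sigma_{\Lambda,\delta}}{2s}+\frac Hs . \]
\end{theorem}

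Under the same hypotheses, we prove the following.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}[(i)]
\item Every $\xi\in\Xi$ satisfies
\begin{equation}\label{eqn:all}
h(\xi)\le 2s\frac{\lambda^2}{\kappa}(\sigma_{y,\delta}+\rho)+\frac{\sigma_{\Lambda,\delta}+H}{2s}+\log\lambda+2 .
\end{equation}
\item For every $\eps>0$, all but finitely many $\xi\in\Xi$ satisfy
\[ h(\xi)\le\frac{\lambda}{\kappa}\Bigl(1+\sqrt{1-\kappa/\lambda}\Bigr)(\rho+\eps). \]
The number of exceptions is bounded explicitly in Theorem~\ref{essential}.
\item For every pair $1\le\kappa<\lambda$, statement (ii) becomes false if $\frac{\lambda}{\kappa}(1+\sqrt{1-\kappa/\lambda})$ is replaced by a smaller number.
\end{enumerate}
\end{theorem}

Thus $s$, $H$, $\sigma_y$, $\sigma_\Lambda$ and $\log\delta$ affect only the finite exceptional set. For a single relation, the dependence on the degree disappears altogether outside such a set. Let $\eta\le\mu-1$ and $D$ be the dimension and degree of the subvariety of $\PP^{\mu-1}_{\Qbar(X)}$ defined by the functional relations.

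\begin{theorem}\label{main-single}
Let $\delta\ge1$ and $\eps>0$.
\begin{enumerate}[(i)]
\item Every point with a non-trivial global relation of degree $\delta$ satisfies
\[ h(\xi)\le C\delta^{\eta}(\log\delta+1), \]
with $C$ explicit and independent of $\delta$ (Corollary~\ref{all-single}). All but finitely many of these points satisfy $h(\xi)\le2D\rho_0+\eps$.
\item Among the points with a strongly non-trivial global relation of degree $\delta$, only finitely many have $h(\xi)>\rho_0+\eps$, and infinitely many have $h(\xi)>\rho_0-\eps$.
\end{enumerate}
\end{theorem}

If the $y_i$ are homogeneously algebraically independent over $\Qbar(X)$, then every non-zero relation is strongly non-trivial.

\subsection{Previous results}

\subsubsection{Bounds at all points}
The leading term of \eqref{eqn:all} is smaller than that of Theorem~\ref{orr} by the factor $(4\lambda-2)/\kappa$. For example, with the data of \cite[sec.~6.2]{Orr26} for lines in $\mathbb{G}_m^3$, the constant $2708$ of \cite[Cor.~1.3(i)]{Orr26} becomes~$193$.

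For arbitrary non-trivial relations, the known bound has order $\delta^{3(\mu-1)}\log\delta$ (\cite[VII, 5.2]{And89}, \cite[Cor.~4.5]{Orr26}). Theorem~\ref{main-single}(i) divides this exponent by at least three. Orr \cite[Cor.~5.4]{Orr26} obtains the exponent $\eta$ under the extra hypothesis that the relation is super-strongly non-trivial. We do not go below $\eta$, and we do not know whether $\lambda^2/\kappa$ and $\delta^\eta$ are the true orders of magnitude at the exceptional points. Section~\ref{ssec:example} shows that exceptional points exist and that the factor $s$ in \eqref{eqn:all} is needed.

\subsubsection{Bounds outside a finite set}
The closest precedent for Theorem~\ref{main}(ii) is \cite[Thm.~3]{Bom81}. As described in \cite[sec.~1.1]{Orr26}, it is an explicit bound for linear relations with a bounded number of exceptions. We know of no earlier bound which is optimal, or independent of~$\delta$.

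\subsubsection{Sources of the methods}
Theorem~\ref{main}(i) is proved with an interpolation determinant, in the manner of Laurent and Bost. Its rows are allowed poles at $\xi$ in the direction of the relations. The zero estimate is a variant of Shidlovskii's lemma; compare \cite{BB85}.

For Theorem~\ref{main}(ii), we regard the coefficients of the relation as variables and build an auxiliary form of large degree in them. In degree one this would be a Pad\'e approximant of the second kind, as used by the Chudnovskys \cite{CC85}. The form is produced by the step-by-step box principle of Perelli and Zannier, which is also used in \cite{CDT24}. Theorem~\ref{main}(iii) rests on the method of Ein and Lazarsfeld \cite{EL93} for bounding Seshadri constants.

\section{Definitions: Heights, majorants and differential operators}

\subsection{Absolute values and majorants}

Absolute values on a number field $K$ extend the usual ones on~$\QQ$. The symbol $\sum'_v$ denotes a sum over places with weights $[K_v:\QQ_v]/[K:\QQ]$, so that $h(a)=\sum'_v\log^+\abs a_v$. Put $\abs a_v^+=\max\{1,\abs a_v\}$. The absolute value of a vector or matrix is the maximum over its entries. We enlarge $K$ whenever convenient, and take $v$-adic discs in a complete algebraically closed field.

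\begin{definition}
A \textbf{majorant} is a family of real numbers $d_v(n)\ge0$, for $n\ge0$, which is non-decreasing in $n$ and, for each $n$, zero for almost all~$v$. Its \textbf{size} is $\limsup_n\frac1n\sum'_vd_v(n)$. It is a majorant of the series $\sum a_nX^n$ if $\log\abs{a_n}_v\le d_v(n)$ for all $n$ and~$v$.
\end{definition}

The size is unchanged by adding $O(\log(n+2))$ at finitely many places. If $n_1\ge\dotsb\ge n_k\ge0$ have sum at most $n$, then $n_j\le n/j$, so
\begin{equation}\label{eqn:product}
d_v(n_1)+\dotsb+d_v(n_k)\le\sum_{j=1}^kd_v(\lfloor n/j\rfloor).
\end{equation}
The right side is a majorant whose size is at most $\log k+1$ times that of~$d$. This is the usual estimate for products of at most $k$ series.

\subsection{Set-up: Input to theorems}\label{ssec:setup}

Let $y\in\ps KX^\mu$ be a non-zero vector of G-functions with a majorant of size at most~$\sigma_y$. Suppose that $y$ solves $\Lambda=d/dX-\Gamma$, where $\Gamma\in\mathrm M_\mu(K(X))$. Put $\Gamma_{[0]}=I$ and $\Gamma_{[j+1]}=\Gamma_{[j]}'+\Gamma_{[j]}\Gamma$. We assume that, at the finite places, the logarithms of the Gauss norms $\norm{\Gamma_{[j]}/j!}_v$ are bounded by a majorant of size at most $\sigma_\Lambda<\infty$. These are the conditions $\sigma(y)\le\sigma_y$ and $\sigma(\Lambda)\le\sigma_\Lambda$ of~\cite{Orr26}.

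The ordinary points of $\Lambda$ are those where $\Gamma$ has no pole. A pole $a$ is apparent if $\Lambda$ has a basis of solutions in $\ps{\Qbar}{X-a}$, and $\Sin(\Lambda)$ is the set of the other finite poles. Let $s\ge\max\{1,\#\Sin(\Lambda)\}$ be an integer and let $H\ge\sum_{a\in\Sin(\Lambda)}h(a)$.

Theorem~4.2 of \cite{Orr26} also allows $\xi$ to be an apparent singularity at which a fundamental matrix $Y$ takes an invertible value. Then $\Gamma=Y'Y^{-1}$ has no pole at $\xi$, so we lose nothing by considering only ordinary points.

Let $r_v>0$ be at most the $v$-adic radius of convergence of $y$, and put $t_v=\min\{1,r_v\}$. We assume that $\rho_0=\sum'_v\log(1/t_v)\le\rho<\infty$. A place $v$ is \textbf{relevant} for $\xi$ if $\abs\xi_v<t_v$.

\subsection{Regular singularities}

We use two classical theorems.
\begin{enumerate}
\item[(K)] An operator of finite size is Fuchsian: all its singularities, including $\infty$, are regular (Katz, Bombieri, Andr\'e; see \cite[IV]{And89} or \cite[Ch.~III and VII]{DGS94}).
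\item[(S)] Consider a Fuchsian system of rank $n$ over $\CC(X)$, and a set $\Omega$ of germs of solutions at an ordinary point, stable under monodromy. The rows in $\CC(X)^n$ which annihilate $\Omega$ form a space of dimension $n-\dim_\CC\langle\Omega\rangle$ (a form of Schlesinger's density theorem; see \cite[Ch.~2 and~5]{vdPS03}).
\end{enumerate}
Duals, symmetric powers and subquotients of Fuchsian systems are Fuchsian.

\section{Relations between evaluations of G-functions}

\subsection{Reduction to linear relations}\label{ssec:linear}

Let $P\in\Qbar[Y_1,\dotsc,Y_\mu]$ be a form of degree~$\delta$, and let $\xi$ be a point. We call $P$ a \textbf{global relation} at $\xi$ if $P(y(\xi))=0$ at every relevant place; this is ``$(r_v)$-global'' in \cite{Orr26}. A \textbf{functional relation} is a form with coefficients in $\Qbar[X]$ which vanishes at $y$, and $P$ is \textbf{trivial} at $\xi$ if it is the specialisation of one. The trivial relations define a variety $V_\xi\subset\PP^{\mu-1}$. The form $P$ is \textbf{strongly non-trivial} if it vanishes on no irreducible component of $V_\xi$ (see \cite[Lemma~3.2]{Orr26}).

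Let $M_\delta$ be the $\Qbar[X]$-module spanned by the monomials of degree $\delta$ in~$y$. It is free, and we denote its rank by $HF(\delta)$. The form $P$ is trivial at $\xi$ exactly when $P(y)\in(X-\xi)M_\delta$. Hence $HF$ is the Hilbert function both of the functional relations and of the trivial relations at~$\xi$.

From now on, $\cN$ denotes a non-zero subspace of $\Qbar(X)M_\delta$ closed under $d/dX$, and $\lambda$ denotes its dimension over $\Qbar(X)$. We say that $P$ \textbf{belongs to} $\cN$ if $P(y)\in\cN$. In Theorem~\ref{main}, $\cN$ is the span of the given monomials. Its dimension may be less than their number, which is harmless because our bounds increase with~$\lambda$.

The module $\cN\cap M_\delta$ is a direct summand of~$M_\delta$. Let $z=(z_1,\dotsc,z_\lambda)^t$ be a basis of it. Then $z$ converges on each disc $\abs X_v<t_v$ and, by \eqref{eqn:product}, has a majorant of size at most~$\sigma_{y,\delta}$.

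Define matrices $A_j$ over $\Qbar(X)$ by $z^{(j)}/j!=A_jz$, and put $A=A_1$. To compute $A_j$, express $z$ in the monomials, apply Leibniz's rule, and express the monomials in a basis of $M_\delta$ extending~$z$. This shows:
\begin{enumerate}
\item[$(*)$] Each entry of $A_j$ is a sum of products of a polynomial, taken from a fixed finite set, with one entry of each of $\Gamma_{[j_1]}/j_1!,\dotsc,\Gamma_{[j_\delta]}/j_\delta!$, where $j-O(1)\le j_1+\dotsb+j_\delta\le j$.
\end{enumerate}
In particular $A$ has no pole at an ordinary point of~$\Lambda$. The system $z'=Az$ is a subquotient of a symmetric power of $\Lambda$, so it is Fuchsian.

If $P$ belongs to $\cN$, write $P(y)=pz$ with a polynomial row~$p$. The \textbf{horizontal row} of $P$ at $\xi$ is the solution $w\in\ps{\Qbar}{X-\xi}^\lambda$ of
\[ w'=-wA,\qquad w(\xi)=p(\xi). \]
It converges near $\xi$ at every place, and it is zero exactly when $P$ is trivial. The product of $w$ with any solution of $z'=Az$ is constant. So if $P$ is global, then
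\begin{equation}\label{eqn:wz}
wz=0\quad\text{as a $v$-adic germ at $\xi$, for every relevant place $v$.}
\end{equation}

\subsection{Coefficients of horizontal rows}

For a point $\xi$, put
\[ \ell_v=\sum_{a\in\Sin(\Lambda)}\log\frac{\abs2_v^+\,\abs\xi_v^+\,\abs a_v^+}{\abs{\xi-a}_v}. \]
Every term is non-negative, and the product formula gives
\begin{equation}\label{eqn:ell}
\sumv\ell_v\le sh(\xi)+H+s\log2 .
\end{equation}

\begin{lemma}\label{taylor}
There is a polynomial $u$, vanishing at no ordinary point of $\Lambda$, with the following property. Given finitely many horizontal rows $w$ at $\xi$, there is a majorant $d'$ of size at most $\sigma_{\Lambda,\delta}$ such that the expansions $uw=\sum_mw_m(X-\xi)^m$ satisfy
\[ \log\abs{w_m}_v\le d'_v(m)+m\ell_v-m\log^+\abs\xi_v . \]
\end{lemma}

\begin{proof}
At a regular singularity $a$ there is a lattice stable under $(X-a)\,d/dX$, and hence under $(X-a)^j(d/dX)^j$. So $\Gamma_{[j]}$ has a pole of order at most $j+O(1)$ at~$a$. Likewise $\Gamma_{[j]}$ vanishes to order at least $j-O(1)$ at~$\infty$. At an apparent singularity, $\Gamma_{[j]}=Y^{(j)}Y^{-1}$ has a pole of bounded order. By $(*)$, the same statements hold for~$A_j$.

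Put $q=\prod_{a\in\Sin(\Lambda)}(X-a)$. We can therefore choose $u$, vanishing only at poles of $\Gamma$, so that $uq^jA_j$ is a polynomial matrix of degree at most $(\deg q-1)j+O(1)$. At apparent singularities of $\Lambda$, the solutions of $z'=Az$ and of its dual are meromorphic, for every complex embedding. We choose $u$ to cancel their poles too.

Let $\varrho=\abs\xi_v^+\exp(-\ell_v)$. We must show that $\abs{w_m}_v\varrho^m\le\exp d'_v(m)$. If $v$ is archimedean, then $\varrho\le\frac12\abs{\xi-a}_v$ for all $a\in\Sin(\Lambda)$. So $uw$ is holomorphic on the closed disc of radius $\varrho$ about $\xi$, and a constant $d'_v$ suffices.

If $v$ is finite, we use the identity
\[ w=w(\xi)\sum_{j\ge0}A_j(X)(\xi-X)^j, \]
which follows from $(j+1)A_{j+1}=A_j'+A_jA$. Consider the submultiplicative norm $\sum c_m(X-\xi)^m\mapsto\sup\abs{c_m}_v\varrho^m$. Since $\varrho\le\abs\xi_v^+$ and $\varrho\le\abs{\xi-a}_v$, the norms of $X$ and $1/q$ are at most $\abs\xi_v^+$ and $1/\abs{q(\xi)}_v$. Hence $uA_j(\xi-X)^j$ has norm at most
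\[ C_v\norm{A_j}_v\Bigl(\frac{\norm q_v(\abs\xi_v^+)^{\deg q-1}\varrho}{\abs{q(\xi)}_v}\Bigr)^j=C_v\norm{A_j}_v , \]
where $\norm\cdot_v$ is the Gauss norm and $C_v=1$ for almost all~$v$. Only the terms $j\le m$ contribute to~$w_m$. The lemma follows from $(*)$ and~\eqref{eqn:product}.
\end{proof}

\subsection{The density of a relation}

Fix an embedding $\Qbar\subset\CC$ and an ordinary point $x_0\in\CC$ inside the disc of convergence of~$y$. Let $\Pi$ be the fundamental group, based at $x_0$, of the complement of the poles of~$\Gamma$. It acts on germs by analytic continuation. Let $G$ be the Zariski closure of its image in the automorphism group of the solution space of~$\Lambda$.

The \textbf{density} of a regular function on $G$ is the proportion of connected components of $G$ on which it is not identically zero. It is invariant under left and right translation. By averaging over the components, in each of which the image of $\Pi$ is Zariski dense, we see:
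\begin{enumerate}
\item[(A)] If $f_1,\dotsc,f_n$ have density at least $\theta$, then there is $g\in\Pi$ such that $f_j(g)\ne0$ for at least $\theta n$ indices~$j$.
\end{enumerate}

For each point $\xi$, fix a path from $x_0$ to $\xi$ and use it to identify germs of solutions at the two ends. The \textbf{density of $P$ at $\xi$} is the density of $f_P(g)=P((gy)(\xi))$. If $P$ has horizontal row $w$, then
\begin{equation}\label{eqn:fP}
f_P(g)=w\cdot gz\qquad(g\in\Pi).
\end{equation}
The description of $V_\xi$ as an orbit closure in the next proof goes back to Andr\'e's theory of solution algebras \cite{And14}.

\begin{lemma}\label{density}\leavevmode
\begin{enumerate}[(a)]
\item $P$ is trivial at $\xi$ if and only if $f_P=0$.
\item Non-trivial forms have density at least $1/D$. Strongly non-trivial forms have density~$1$.
\item If $P_1,\dotsc,P_\kappa$ belong to $\cN$ and are linearly independent modulo trivial relations, then some $\Qbar$-linear combination of them has density at least $\kappa/\lambda$.
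\item If $P$ has density $\theta$, then its multiples of degree $\delta+\gamma$ span a space of dimension at least $\theta HF(\gamma)$ modulo trivial relations.
\end{enumerate}
\end{lemma}

\begin{proof}
The $z_i$ are linearly independent over $\CC(X)$. By (S), the germs $gz$ span the solution space of $z'=Az$. Taking $\cN=\Qbar(X)M_\delta$ in \eqref{eqn:fP} gives (a), even for forms with complex coefficients.

Thus $V_\xi(\CC)$ is the Zariski closure of the orbit of $y$ under $G$, evaluated at~$\xi$. Its irreducible components are the closures of the orbits of the identity component~$G^0$. They are permuted transitively by $G/G^0$, and there are at most $D$ of them. So the density of $P$ is the proportion of components of $V_\xi$ on which $P$ does not vanish. This proves~(b).

For (c), choose a combination $P$ such that $f_P$ is non-zero on every component of $G$ on which some $f_{P_i}$ is non-zero. Choose $g_1,\dotsc,g_\lambda\in\Pi$ such that the $g_jz$ form a basis of solutions. For each $g\in\Pi$, the matrix $(f_{P_i}(gg_j))$ has rank $\kappa$ by~\eqref{eqn:fP}. So $f_P$ is non-zero on the component containing $gg_j$ for at least $\kappa$ indices~$j$. Averaging over the component of $g$ proves~(c).

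For (d), let $n=HF(\gamma)$. By (a), there are $g_1,\dotsc,g_n\in\Pi$ such that the vectors $(g_jy)(\xi)$ impose independent conditions on forms of degree~$\gamma$. So do the vectors $(gg_jy)(\xi)$, for any $g\in\Pi$. By (A), we can choose $g$ so that $P$ is non-zero at $\theta n$ or more of them. Trivial relations vanish at all of them.
\end{proof}

\subsection{Growth of Hilbert functions}

The following is a weak form of Macaulay's inequality.

\begin{lemma}\label{macaulay}
Let $n_k$ be the Hilbert function of a graded quotient of a polynomial ring in $\lambda$ variables over a field. Then $kn_k\le(k+\lambda-1)n_{k-1}$. In particular, $n_k-n_{k-1}\le\lambda n_k/k$.
\end{lemma}

\begin{proof}
Passing to an initial ideal, we may assume that the ideal is monomial. Let each monomial $Z^a$ of degree $k$ outside the ideal give weight $a_i$ to $Z^a/Z_i$, for each~$i$. It gives total weight~$k$. A monomial $Z^b$ of degree $k-1$ receives at most $\sum_i(b_i+1)=k+\lambda-1$, and nothing if it lies in the ideal.
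\end{proof}

\section{Height bounds at all points}

\subsection{Statements}

The following theorem contains Theorem~\ref{main}(i).

\begin{theorem}\label{all}
Suppose that $\kappa\ge1$ global relations at a point $\xi$ belong to $\cN$ and are linearly independent modulo trivial relations. Then \eqref{eqn:all} holds.
\end{theorem}

As in \cite[sec.~5]{Orr26}, one can apply this to the multiples of a single relation.

\begin{corollary}\label{all-single}
If there is a global relation of degree $\delta$ and density $\theta>0$ at a point $\xi$, then
\[ h(\xi)\le\frac{2^{2\mu-1}s}{\theta}HF(\delta)(\sigma_{y,2\delta}+\rho)+\frac{\sigma_{\Lambda,2\delta}+H}{2s}+\log HF(2\delta)+2 . \]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{all} to $\cN=\Qbar(X)M_{2\delta}$. Then $\kappa\ge\theta HF(\delta)$ by Lemma~\ref{density}(d). By Lemma~\ref{macaulay},
\[ \lambda=HF(2\delta)\le HF(\delta)\prod_{j=1}^{\mu-1}\frac{2\delta+j}{\delta+j}\le2^{\mu-1}HF(\delta).\qedhere \]
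\end{proof}

For a non-trivial relation we have $\theta\ge1/D$, and $HF(\delta)\le D\binom{\delta+\eta}{\eta}$ by \cite{Cha89}. This gives the first assertion of Theorem~\ref{main-single}(i).

\subsection{A zero estimate}

Let $w^{(1)},\dotsc,w^{(\kappa)}$ be the horizontal rows of the relations in Theorem~\ref{all}. Their values at $\xi$ are linearly independent. Let $M$ be a large integer, and put
\[ N=(2s-1)M,\qquad n=\lambda N+\kappa M\le2s\lambda M . \]
In this section, implied constants may depend on any of the fixed data, but not on~$M$.

For $1\le i\le\kappa$ and $1\le m\le M$, consider the polar part of $uw^{(i)}/(X-\xi)^m$, namely
\[ p_{i,m}=\sum_{j<m}w^{(i)}_j(X-\xi)^{j-m}. \]
Let $E$ be the $n$-dimensional $K$-vector space spanned by these rows and the polynomial rows of degree less than~$N$.

\begin{lemma}\label{zero}
Every non-zero $p\in E$ satisfies $\ord_0(pz)\le n+O(1)$.
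\end{lemma}

\begin{proof}
Put $\nabla p=p'+pA$, so that $(pz)'=(\nabla p)z$. Let $\cS$ be the $\Qbar(X)$-span of the $\nabla^jp$ and let $r$ be its dimension. Then
\[ \varpi=p\wedge\nabla p\wedge\dotsb\wedge\nabla^{r-1}p\ne0 . \]
Complete the $w^{(i)}$ to a basis of solutions of $\nabla w=0$ at~$\xi$. In this basis $\nabla$ acts as $d/dX$, and only the first $\kappa$ coordinates of $p$ can have poles. So $\varpi$ has a pole of order at most $\kappa M+O(1)$ at~$\xi$. Its pole at $\infty$ has order at most $\lambda N+O(1)$, and its other poles have total order $O(1)$. Looking at a non-zero coordinate, we find $\ord_0\varpi\le n+O(1)$.

We claim that $\cS$ contains a non-zero polynomial row $p_0$ of degree $O(1)$. Over $\Qbar(\!(X-\xi)\!)$, the space $\cS$ has a basis of solutions of $\nabla w=0$. So its Pl\"ucker coordinates are proportional to elements of the finite-dimensional $\Qbar$-vector space $U$ spanned by the minors of a fundamental matrix. With respect to a fixed $\Qbar(X)$-basis of $\Qbar(X)U$, the elements of $U$ have coordinates of bounded degree. If a quotient of two elements of $U$ is rational, then it is a quotient of two such coordinates. Hence the ratios of the Pl\"ucker coordinates of $\cS$ have bounded degree. Clearing denominators in the reduced echelon basis of $\cS$ proves the claim.

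The non-zero series $p_0z$ lies in a fixed finite-dimensional space, so $\ord_0(p_0z)=O(1)$. Write $p_0=\sum_{j<r}c_j\nabla^jp$. Replacing the factor $\nabla^jp$ of $\varpi$ by $p_0$ gives $c_j\varpi$, which therefore has a pole of bounded order at~$0$. So $\ord_0c_j\ge-n-O(1)$. The lemma follows from $p_0z=\sum_jc_j(pz)^{(j)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{all}}

The map $p\mapsto pz$ is injective, so the series $pz$, for non-zero $p\in E$, have exactly $n$ different orders $\nu_1<\dotsb<\nu_n$ at~$0$. By Lemma~\ref{zero}, $\nu_j=j+O(1)$. Take the basis of $E$ consisting of the $p_{i,m}$ and of the standard basis rows multiplied by $X^j$ for $0\le j<N$. Let $\Delta\in K^\times$ be the determinant formed by the coefficients of $X^{\nu_1},\dotsc,X^{\nu_n}$ in the corresponding series~$pz$.

We make two observations. First, each $pz$ is analytic on the whole disc $\abs X_v<t_v$, for every~$v$. Indeed, if $\xi$ lies in this disc, then \eqref{eqn:wz} removes the pole. Second, $\Delta$ is unchanged if every $p_{i,m}$ is replaced by $(X/\xi)^Np_{i,m}$. Indeed, the difference is a linear combination of the $p_{i,m'}$ with $m'<m$ and of polynomial rows of degree less than~$N$.

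Let $d$ be a majorant of $z$ of size at most $\sigma_{y,\delta}$, and let $d'$ be given by Lemma~\ref{taylor}. Let $S$ consist of the archimedean places and the places with $\abs\xi_v\ne1$. For $v\notin S$, the series $1/(X-\xi)$ has integral coefficients, so
\begin{equation}\label{eqn:det-good}
\log\abs\Delta_v\le\sum_{j=1}^nd_v(\nu_j)+\kappa\sum_{m=1}^M\bigl(d'_v(m)+m\ell_v\bigr).
\end{equation}

Let $\eps_0>0$. For finite $v\in S$, choose $\tau_v<t_v$ in the value group of $\overline K_v$ with $\tau_v\ne\abs\xi_v$, and put $b_v=0$. For archimedean $v$, choose $\tau_v\in[t_ve^{-2\eps_0},t_v)$ with $\abs{\log(\tau_v/\abs\xi_v)}\ge\eps_0$, and put $b_v=\log(1+1/\eps_0)$. In both cases, on the circle $\abs X_v=\tau_v$ we have
\[ \abs{X-\xi}_v\ge e^{-b_v}\max\{\tau_v,\abs\xi_v\}\ge e^{-b_v}\tau_v\abs\xi_v^+ . \]
Compute $\Delta$ using $p_{i,m}$ if $\abs\xi_v\le1$, and using $(X/\xi)^Np_{i,m}$ otherwise. By Lemma~\ref{taylor}, the logarithm of the absolute value of this row on the circle is at most
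\[ d'_v(m)+m\bigl(\ell_v+b_v+\log(1/\tau_v)\bigr)-(N+m)\log^+\abs\xi_v+O(\log M). \]
The polynomial rows have absolute value $\tau_v^j$. Since $N\ge M$ and $\lambda\ge\kappa$, they cancel the terms $m\log(1/\tau_v)$, up to a total of $O(M)$. By the first observation we may apply Cauchy's inequality on this circle. Hence, for $v\in S$,
\begin{multline}\label{eqn:det-bad}
\log\abs\Delta_v\le\frac{n^2}2\log\frac1{\tau_v}+O(M\log M)\\
+\kappa\sum_{m=1}^M\bigl(d'_v(m)+m(\ell_v+b_v)-(N+m)\log^+\abs\xi_v\bigr).
\end{multline}

Insert \eqref{eqn:det-good} and \eqref{eqn:det-bad} into the product formula, and use \eqref{eqn:ell}. Divide by $\kappa M^2/2$, let $M\to\infty$, and then let $\tau_v\to t_v$ at the finite places of~$S$. We obtain
\begin{multline*}
(4s-1)h(\xi)\le\frac{4s^2\lambda^2}{\kappa}(\sigma_{y,\delta}+\rho+2\eps_0)\\
+\sigma_{\Lambda,\delta}+sh(\xi)+H+s\log2+\log(1+1/\eps_0).
\end{multline*}
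Take $\eps_0=1/(8s\lambda^2)$. Since $3s-1\ge2s$ and
\[ \tfrac12+\tfrac12\log2+\tfrac1{2s}\log(9s\lambda^2)\le\log\lambda+2, \]
this proves \eqref{eqn:all}. \qed

\section{Height bounds outside a finite set}

\subsection{Statement}

For $0<\theta\le1$, put
\[ c(\theta)=\frac{1+\sqrt{1-\theta}}{\theta}=\frac1{1-\sqrt{1-\theta}} . \]

\begin{theorem}\label{essential}
Let $0<\theta\le1$ and $0<\eps\le1$, and put
\[ \Theta=\frac{8\lambda}{\theta\eps}\bigl(1+s+H+\rho+\sigma_{y,\delta}+\sigma_{\Lambda,\delta}\bigr). \]
There are at most $\Theta^{4\lambda}$ points $\xi$ with $h(\xi)>c(\theta)(\rho+\eps)$ at which some global relation belonging to $\cN$ has density at least~$\theta$.
\end{theorem}

By Lemma~\ref{density}(c), the case $\theta=\kappa/\lambda$ gives Theorem~\ref{main}(ii). Next take $\cN=\Qbar(X)M_\delta$ and $\rho=\rho_0$. By Lemma~\ref{density}(b), the cases $\theta=1/D$ and $\theta=1$ give the two finiteness assertions of Theorem~\ref{main-single}.

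For the proof, we fix the parameters
\[ \omega=\frac1{c(\theta)},\quad \chi=\frac{\eps\omega}{4(\rho+1)},\quad \alpha=1-\omega+\chi,\quad \eps_0=\frac\eps6,\quad k=\lfloor\Theta^4\rfloor-1 . \]
Since $\Theta\ge16$ and $\theta/2\le\omega\le1$, we have
\begin{equation}\label{eqn:parameters}
\chi\ge\lambda/\Theta,\qquad \lambda/k\le\chi^2,\qquad \chi\le\alpha\le1-\chi,\qquad 4\log\Theta+1\le\Theta .
\end{equation}

\subsection{Forms in the coefficients of the relations}

Let $\Sigma$ be a finite non-empty set of points as in Theorem~\ref{essential}. For each $\xi\in\Sigma$, choose a relation $P_\xi$ as in the theorem, with horizontal row~$w_\xi$. Let $Z=(Z_1,\dotsc,Z_\lambda)$ be a row of indeterminates. For $F\in\Qbar[X][Z]$, put
\[ \ev_\xi(F)=F(X,w_\xi(X))\in\ps{\Qbar}{X-\xi}. \]
Let $R_j$ be the module of forms of degree $j$ in $Z$, modulo those killed by every $\ev_\xi$ with $\xi\in\Sigma$. It is torsion-free, hence free over $\Qbar[X]$, of rank $n_j(\Sigma)$ say. The graded ring $R=\bigoplus_jR_j$ is reduced. Write
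\[ n=n_k(\Sigma)\le(k+1)^{\lambda-1}\le\Theta^{4\lambda-4}, \]
and choose a basis to identify $R_k$ with the module of columns $\Qbar[X]^n$.

Let $L=\Qbar(X,z_1,\dotsc,z_\lambda)\subset\Qbar(\!(X)\!)$. Using the linear form $Zz=\sum_iz_iZ_i$, define
\[ W=(Zz)\cdot(R_{k-1}\otimes L)\subset R_k\otimes L=L^n . \]
By \eqref{eqn:wz}, $W$ is killed by $\ev_\xi$ at every place relevant for~$\xi$. The next lemma shows that nearly all the equations defining $W$ are algebraic. This is the reason why $\sigma_y$ does not occur in the height bound.

\begin{lemma}\label{equations}
There is a matrix $\Phi$ with entries in $L\cap\ps{\Qbar}X$, with $L$-linearly independent rows and with kernel $W$, such that:
\begin{enumerate}[(a)]
\item $\Phi$ has at most $\alpha^2n$ rows;
\item all but at most $\lambda n/k$ rows have entries algebraic over $\Qbar(X)$;
\item the remaining rows have a majorant of size at most $(\log n+1)\sigma_{y,\delta}$.
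\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of all branches at $x_0$ of all the~$w_\xi$. For $w\in\Omega$, form the vector of monomials of degree $k-1$ in~$w$. These vectors solve a Fuchsian system, so by (S) they span a $\CC$-vector space of dimension $n_{k-1}=n_{k-1}(\Sigma)$. Choose branches $g_jw_{\xi_j}$, for $1\le j\le n_{k-1}$, which give a basis. By \eqref{eqn:fP},
\[ (g^{-1}g_jw_{\xi_j})\cdot z=f_{P_{\xi_j}}(g_j^{-1}g)\qquad(g\in\Pi). \]
By (A), there is a $g$ for which $n'\ge\theta n_{k-1}$ of these constants are non-zero. The monomial vectors of the corresponding $n'$ branches $g^{-1}g_jw_{\xi_j}$ are solutions which are independent over~$\CC$. Hence they are independent over the field $\cM\supset L$ of meromorphic germs at~$x_0$. So evaluation at these branches maps $R_{k-1}\otimes\cM$, and therefore $W\otimes_L\cM$, onto~$\cM^{n'}$. By Lemma~\ref{macaulay} and \eqref{eqn:parameters},
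\[ n-\dim W\le n-\theta n_{k-1}\le(1-\theta+\lambda/k)n\le(\sqrt{1-\theta}+\chi)^2n=\alpha^2n . \]
This gives (a), for any choice of~$\Phi$.

The ring $R\otimes L$ is reduced, as the characteristic is zero. Let $J$ be the intersection of its minimal primes which contain $Zz$, and let $J'$ be the intersection of the other minimal primes. Put $R'=(R\otimes L)/J'$. Then $W\subset J_k$, the ideal $J$ injects into $R'$, and $Zz$ is not a zero divisor in~$R'$. By Lemma~\ref{macaulay},
\[ \dim J_k-\dim W\le\dim R'_k-\dim R'_{k-1}\le\lambda n/k . \]
Let $L_0$ be the algebraic closure of $\Qbar(X)$ in~$L$. The extension $L/L_0$ is regular, so the minimal primes of $R\otimes L$ are defined over $L_0$, and so is~$J_k$. For the first rows of $\Phi$, take a basis over $L_0$ of the annihilator of $J_k$, multiplied by a power of~$X$.

The matrix of multiplication by $Zz$ has entries which are $\Qbar[X]$-linear forms in~$z$. By Cramer's rule, the annihilator of $W$ is spanned by rows whose non-zero entries are, up to sign, minors of this matrix of size at most~$n$. Complete $\Phi$ with such rows. Then (b) holds, and (c) follows from~\eqref{eqn:product}.
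\end{proof}

Choose a right inverse $\Psi$ of $\Phi$ over~$L$. Choose a non-zero $Q\in\Qbar[X,z]$ such that $Q\Phi$ and $Q\Psi$ have entries in $\Qbar[X,z]$. Then $Q$, $Q\Phi$ and $Q\Psi$ are analytic on every disc $\abs X_v<t_v$. (If $\Phi$ has no rows, we read $\Psi\Phi$ as~$0$.)

Enlarge $K$ so that all these data are defined over it. Let $S$ be a finite set of places, containing the archimedean ones, outside which every $\xi\in\Sigma$ is a unit and the algebraic rows of $\Phi$ have integral coefficients. Such a set exists by Eisenstein's theorem. Put $\tau_v=1$ for $v\notin S$. For $v\in S$, choose $\tau_v<t_v$ in the value group of $\overline K_v$, in such a way that
\[ \rho':=\sumv\log(1/\tau_v)\le\rho+\eps_0 . \]
For $F=\sum_jF_jX^j\in K[X]^n$, we now write $\norm F_v=\max_j\abs{F_j}_v\tau_v^j$.

Let $T$ be a large integer and $N=\lceil\alpha T\rceil$. Implied constants may depend on all the preceding choices, but not on~$T$.

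\subsection{The auxiliary form}

\begin{lemma}\label{auxiliary}
For large $T$, there is a non-zero $F\in K[X]^n$ of degree less than $N$ with $\Phi F\equiv0\bmod X^T$, such that $\norm F_v\le1$ for finite $v$ and $\norm F_v\le2e^{\eps_0T}$ for archimedean~$v$.
\end{lemma}

\begin{proof}
For a finite non-empty set $B$, put $\Vert B\Vert=\log(\#B)/[K:\QQ]$. We use the standard count of elements in an adelic box \cite[V, \S1, Thm.~0]{Lan94}. If $c_v>0$ are almost all $1$, then $B=\{a\in K:\abs a_v\le c_v\text{ for all }v\}$ satisfies
\[ \Vert B\Vert\le\max\Bigl\{0,\sumv\log c_v\Bigr\}+O(1). \]
If $c_v=1$ outside $S$, then also $\Vert B\Vert\ge\sum'_v\log c_v-O(1)$.

Let $B_0$ be the set of $F$ of degree less than $N$ with $\norm F_v\le1$ at finite places and $\norm F_v\le e^{\eps_0T}$ at archimedean places. Then
\[ \Vert B_0\Vert\ge n\sum_{j<N}(\eps_0T+j\rho')-O(T)\ge nT^2\bigl(\eps_0\alpha+\tfrac12\rho'\alpha^2\bigr)-O(T). \]
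We construct non-empty sets $B_0\supset B_1\supset\dotsb\supset B_T$ such that $\Phi F\bmod X^j$ is constant on~$B_j$.

Given $B_j$, fix $F^*\in B_j$. For $F\in B_j$, write $\Phi(F-F^*)=aX^j+O(X^{j+1})$. For $v\in S$, Cauchy's inequality applied to $Q\Phi(F-F^*)$ gives
\[ \abs a_v\le O(T)\,\tau_v^{-j}\norm{F-F^*}_v . \]
For $v\notin S$, the entries of $a$ in the algebraic rows are integral. The other entries are at most $\exp d_v(j)$, where $d$ is the majorant in Lemma~\ref{equations}(c). Let $B_{j+1}$ be a largest subset of $B_j$ on which $a$ is constant. Counting the possible values of $a$, we get
\[ \Vert B_j\Vert-\Vert B_{j+1}\Vert\le\alpha^2n(\eps_0T+j\rho')+\frac{\lambda n}{k}(\log n+1)\sigma_{y,\delta}\,j+o(T). \]
On summing over $j<T$, the terms in $\rho'$ cancel, and
\[ \Vert B_T\Vert\ge nT^2\Bigl(\eps_0\alpha(1-\alpha)-\frac{\lambda}{2k}(\log n+1)\sigma_{y,\delta}\Bigr)-o(T^2). \]
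The bracket is positive. Indeed, \eqref{eqn:parameters} gives $\alpha(1-\alpha)\ge\lambda^2/\Theta^2$ and $\log n+1\le\lambda\Theta$, while $3\Theta^3\sigma_{y,\delta}/\eps\le\frac38\Theta^4<k$. So $B_T$ has two distinct elements, and we take their difference.
\end{proof}

\begin{lemma}\label{extrapolation}
For large $T$, the element $F$ of Lemma~\ref{auxiliary} satisfies $\ord_\xi\ev_\xi(F)\ge T/\Theta^3$ for every $\xi\in\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $m=\ord_\xi\ev_\xi(F)<T/\Theta^3$. Let $\psi$ be the row of power series at $\xi$ which represents the linear map $u^k\ev_\xi$ on~$R_k$. By Lemma~\ref{taylor} and \eqref{eqn:product}, its Taylor coefficients satisfy
\begin{equation}\label{eqn:psi}
\log\abs{\psi_j}_v\le d''_v(j)+j\ell_v ,
\end{equation}
where $d''$ is a majorant of size at most $(\log k+1)\sigma_{\Lambda,\delta}$. Let $a\in K^\times$ be the coefficient of $(X-\xi)^m$ in~$\psi F$. For $v\notin S$, we have $\log\abs a_v\le d''_v(m)+m\ell_v$.

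Put $\iota_v=1$ for archimedean $v$, and $\iota_v=0$ otherwise. We claim that, for $v\in S$,
\begin{multline}\label{eqn:local}
\log\abs a_v\le\log\norm F_v+N\log\frac{\abs\xi_v}{\tau_v}-(T-N)\log^+\frac{\tau_v}{\abs\xi_v}+\iota_v\eps_0T\\
+d''_v(m+O(1))+m\Bigl(\ell_v+\log\frac1{\tau_v}+\iota_v\log\bigl(1+\tfrac1{\eps_0}\bigr)\Bigr)+O(\log T).
\end{multline}
Let $U$ be the closed disc about $\xi$ of radius $\tau_v$ if $v$ is finite, and of radius $\tau_v(1-e^{-\eps_0})\ge\tau_v/(1+1/\eps_0)$ otherwise.

Suppose first that $\abs\xi_v\ge\tau_ve^{-\iota_v\eps_0}$. On $U$ we then have $\abs X_v\le\abs\xi_ve^{\iota_v\eps_0}$, and so
\[ \abs F_v\le N\norm F_v\bigl(\abs\xi_ve^{\iota_v\eps_0}/\tau_v\bigr)^N . \]
Since $\log^+(\tau_v/\abs\xi_v)\le\iota_v\eps_0$, Cauchy's inequality on $U$ and \eqref{eqn:psi} give \eqref{eqn:local}.

Otherwise $v$ is relevant, and $U$ lies in the disc $\abs X_v\le\tau_v$. The columns of $I-\Psi\Phi$ lie in~$W$. So \eqref{eqn:wz} gives $\psi=\psi\Psi\Phi$, as $v$-adic meromorphic germs at~$\xi$. Hence
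\[ Q^2\psi F=X^T\psi F_1,\qquad\text{where } F_1=X^{-T}(Q\Psi)(Q\Phi)F . \]
The vector $F_1$ is analytic on $\abs X_v\le\tau_v$. By the maximum principle, it is bounded there by $O(T)\tau_v^{-T}\norm F_v$. The leading coefficient of $\psi F_1$ at $\xi$ occurs in degree $m+O(1)$, and it is a fixed non-zero multiple of $\xi^{-T}a$. Cauchy's inequality for $F_1$ on $U$ and \eqref{eqn:psi} again give \eqref{eqn:local}.

Now apply the product formula to~$a$. We have
\[ \sumv\log\frac{\abs\xi_v}{\tau_v}=\rho',\qquad \sumv\log^+\frac{\tau_v}{\abs\xi_v}\ge h(\xi)-\rho' , \]
and the places outside $S$ contribute nothing to these sums. Using \eqref{eqn:ell}, we obtain
\[ (T-N)h(\xi)\le T(\rho'+2\eps_0)+m\bigl(sh(\xi)+C\bigr)+o(T), \]
where $C=H+s\log2+\rho'+\log(1+1/\eps_0)+(\log k+1)\sigma_{\Lambda,\delta}$. Therefore
\[ (\omega-\chi)h(\xi)\le\rho+\eps/2+\Theta^{-3}\bigl(sh(\xi)+C\bigr)+o(1). \]
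Since $\omega h(\xi)>\rho+\eps$, the choice of $\chi$ gives $(\omega-2\chi)h(\xi)\ge\rho+\eps/2$. Also $h(\xi)>\eps$. Hence $\chi\le\Theta^{-3}(s+C/\eps)+o(1)$. But
\[ s+\frac C\eps\le\frac\Theta8+\frac{\Theta^2}8+\frac6{\eps^2}<\frac{\Theta^2}2 , \]
while $\chi\ge1/\Theta$. This is a contradiction for large~$T$.
\end{proof}

\subsection{Proof of Theorem~\ref{essential}}

We show by induction on $\#\Sigma$ that
\begin{equation}\label{eqn:induction}
\#\Sigma\le\Theta^3n_k(\Sigma),
\end{equation}
where $n_k(\emptyset)=0$. This suffices, since $n_k(\Sigma)\le\Theta^{4\lambda-4}$.

Extend $d/dX$ to a derivation $\nabla$ of $\Qbar(X)[Z]$ by $\nabla Z=-ZA$. Then $\ev_\xi(\nabla F)=\ev_\xi(F)'$. So $\nabla$ acts on $R_k\otimes\Qbar(X)$, and its matrix has no pole in~$\Sigma$.

Take $F$ from Lemma~\ref{auxiliary}, and let $\Sigma_1$ be the set of $\xi\in\Sigma$ with $\ev_\xi(F)\ne0$. It is non-empty because $F\ne0$ in~$R_k$. Let $\cS$ be the $\Qbar(X)$-span of the $\nabla^jF$, and let $r$ be its dimension. The coordinates of
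\[ \varpi=F\wedge\nabla F\wedge\dotsb\wedge\nabla^{r-1}F\ne0 \]
are rational functions of degree at most $rN+O(1)$.

Let $\xi\in\Sigma_1$. Over $\Qbar(\!(X-\xi)\!)$, the space $\cS$ has a basis $b_1,\dotsc,b_r$ killed by~$\nabla$. Since $\nabla$ has no pole at $\xi$, this is part of a basis of $\ps{\Qbar}{X-\xi}^n$. The $\ev_\xi(b_i)$ are constants, not all zero, so we may take them to be $1,0,\dotsc,0$. Then $F=\sum f_ib_i$ with power series $f_i$, and $f_1=\ev_\xi(F)$. Now $\varpi$ is $b_1\wedge\dotsb\wedge b_r$ times the Wronskian of the~$f_i$. By Lemma~\ref{extrapolation}, it vanishes at $\xi$ to order at least $T/\Theta^3-n$. Thus
\[ \#\Sigma_1\cdot(T/\Theta^3-n)\le rN+O(1). \]
Since $\alpha<1$, this gives $\#\Sigma_1\le r\Theta^3$ when $T$ is large.

For $\xi\in\Sigma\setminus\Sigma_1$, the map $\ev_\xi$ kills all of~$\cS$. Hence $n_k(\Sigma\setminus\Sigma_1)\le n_k(\Sigma)-r$, and \eqref{eqn:induction} follows from the induction hypothesis. \qed

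\section{Optimality of the bounds}

\subsection{Strongly non-trivial relations}

If no place is relevant for $\xi$, then every form is a global relation at $\xi$, and a general form of degree $\delta$ is strongly non-trivial. So the following proposition completes the proof of Theorem~\ref{main-single}.

\begin{proposition}
For every $\eps>0$, there are infinitely many points $\xi$ with $h(\xi)>\rho_0-\eps$ for which no place is relevant.
\end{proposition}

\begin{proof}
If $\rho_0=0$, take roots of unity. Otherwise, choose a finite set of places $S$, containing the archimedean ones, so large that
\[ \Bigl\{(x_v)\in\RR^S: x_v<\log(1/t_v)\text{ for all }v\in S,\ \ {\sum_{v\in S}}'x_v>\max\{0,\rho_0-\eps\}\Bigr\} \]
is a non-empty open set. Let $v_0\notin S$. By Dirichlet's unit theorem, the vectors $(\log\abs\beta_v)_{v\in S}$, for $(S\cup\{v_0\})$-units $\beta$, form a lattice in~$\RR^S$. So the open set contains $\frac1m(\log\abs\beta_v)_v$ for some $\beta$ and some $m\ge1$. The product formula gives $\abs\beta_{v_0}<1$. We take $\xi=\zeta\beta^{-1/m}$, where $\zeta$ is any root of unity for which $\xi$ is ordinary.
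\end{proof}

\subsection{An ample divisor on a cyclic cover of the plane}

Fix $1\le\kappa<\lambda$ and put $\nu=\lambda-\kappa$. Let $t$ be a rational number with $0<t<\sqrt{\lambda/\nu}$. Let $f\in\Qbar[X_1,X_2]$ have degree $\lambda n$ and define a smooth projective plane curve. Let $\cX\to\PP^2$ be the smooth cyclic cover $Y^\lambda=f$, and let $\cL$ be the pull-back of the class of a line, so that $\cL^2=\lambda$. A primitive $\lambda$-th root of unity $\zeta$ acts on $\cX$ by $Y\mapsto\zeta Y$.

\begin{lemma}\label{ample}
Let $n$ be large in terms of $\lambda$, $\nu$ and $t$, and let $p\in\cX(\Qbar)$ be general. On the blow-up of $\cX$ at $\zeta p,\dotsc,\zeta^\nu p$, with exceptional curves $E_j$, the class $\cL-t\sum_jE_j$ is ample.
\end{lemma}

\begin{proof}
Ampleness is an open condition, so it is enough to find one such $p\in\cX(\CC)$ off the ramification curve. Suppose there is none. The class has self-intersection $\lambda-t^2\nu>0$ and is positive on each~$E_j$. By the Nakai--Moishezon criterion, for each $p$ there is an irreducible curve $C\subset\cX$, with multiplicity $m_j$ at $\zeta^jp$, such that
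\[ 0<\cL\cdot C\le tm,\qquad m=m_1+\dotsb+m_\nu . \]
The Hilbert scheme has countably many components. So there is a family of such pairs $(C,p)$, with fixed $m_j$, in which $p$ dominates~$\cX$. Its curves sweep out~$\cX$. Let $C$ be a general member.

We recall the argument of \cite[\S1]{EL93}. Differentiating local equations of $C$ along the family gives a non-zero section of $\mathcal O_C(C)$. Near $\zeta^jp$, it is represented by a function vanishing to order at least $m_j-1$. Together with the Hodge index theorem, this gives
\[ \frac{m^2}\nu-m\le\sum_jm_j(m_j-1)\le C^2\le\frac{(\cL\cdot C)^2}{\lambda}\le\frac{t^2m^2}\lambda . \]
Hence $m\le(1/\nu-t^2/\lambda)^{-1}$. So the image $\bar C$ of $C$ in $\PP^2$ has degree bounded independently of~$n$.

If $\zeta C=C$, then $\cL\cdot C=\lambda\deg\bar C$ and $m\le\nu\deg\bar C$. This gives $\lambda\le t\nu$, which is false. So the stabiliser of $C$ in $\langle\zeta\rangle$ has index $r>1$. The quotient $\cX'$ of $\cX$ by this stabiliser is the smooth cover $Y^r=f$. The image $C'$ of $C$ in $\cX'$ is birational to $\bar C$, so its geometric genus $g$ is bounded independently of~$n$. The canonical class of $\cX'$ is the pull-back of $(r-1)\lambda n/r-3\ge n-3$ times a line. Since the curves $C'$ sweep out $\cX'$, we have $2g-2\ge K_{\cX'}\cdot C'\ge n-3$. This is impossible for large~$n$.
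\end{proof}

\subsection{Proof of Theorem~\ref{main}(iii)}

Take $f$ and $p$ as in Lemma~\ref{ample}. After translating and scaling, we may assume that $p=(0,0,1)$ in the coordinates $(X_1,X_2,Y)$. Choose $N$ such that $T=tN$ is an integer and $N\cL-T\sum E_j$ is very ample, with more than $\kappa$ independent sections. We regard the sections as polynomials $F(X_1,X_2,Y)$. The norm
\[ \Nm F=\prod_{j=1}^\lambda F(X_1,X_2,\zeta^jY)\in\Qbar[X_1,X_2] \]
has homogeneous parts only in degrees from $\nu T$ to~$\lambda N$. Denote the parts of degrees $\nu T$ and $\lambda N$ by $F^-$ and~$F^+$.

Call $F$ \emph{good} if $F^+(0,1)\ne0$ and $F^-$, $F^+$ have no common zero in~$\PP^1$. A general section is good. Indeed, it is non-zero above the point at infinity with direction $(0:1)$, and at the $\kappa$ points $\zeta^jp$ with $\nu<j\le\lambda$. A common zero of $F^-$ and $F^+$ then means that $F$ vanishes at a point of some $E_j$ and at a point above the line at infinity with the same direction. Such pairs form a one-dimensional family, and each imposes two conditions on~$F$.

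Choose a section $F_1\ne0$ which vanishes at $\zeta^jp$ for $\nu<j\le\lambda$. Choose a general section $F_0$. It is good, it is non-zero at these points, and it has only finitely many common zeros with~$F_1$. For all but finitely many roots of unity $\omega$, the section $F=F_0+\omega F_1$ is good. We consider only these~$\omega$.

Let $a$ be a large integer. In what follows, implied constants are independent of $a$ and~$\omega$.

\subsubsection{Points of large height}
The rational function $x\mapsto F^-(1,x)/F^+(1,x)$ has degree $\lambda N$, and its coefficients have height $O(1)$. So its value at $a$ has height $\lambda N\log a+O(1)$, and in particular is neither $0$ nor~$\infty$. Up to sign, this value is the product of the $\lambda N-\nu T$ roots of $X^{-\nu T}(\Nm F)(X,aX)$. So one of these roots $\xi$ satisfies
\begin{equation}\label{eqn:lower}
h(\xi)\ge\frac{\lambda}{\lambda-t\nu}\log a-O(1).
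\end{equation}
There is a point $(\xi,a\xi,\beta)\in\cX$ at which $F_0+\omega F_1$ vanishes. For large $a$, this point is not a common zero of $F_0$ and $F_1$, so it determines~$\omega$. Thus, for a fixed large $a$, we obtain infinitely many $\xi$ satisfying~\eqref{eqn:lower}.

\subsubsection{G-functions and radii}
Let $\varphi\in\ps{\Qbar}{X_1,X_2}$ be the $\lambda$-th root of $f$ with constant term~$1$. There are radii $0<c_v\le1$, almost all equal to $1$, such that $\varphi$ converges on the polydisc $\abs{X_1}_v,\abs{X_2}_v<c_v$ and satisfies there
\begin{equation}\label{eqn:avoid}
\abs{F_1(X_1,X_2,\zeta^j\varphi)}_v<\abs{F_0(X_1,X_2,\zeta^j\varphi)}_v\qquad(\nu<j\le\lambda).
\end{equation}
At each place this follows from continuity. At almost all places we may take $c_v=1$, because both series have integral coefficients, with constant terms $0$ and a unit respectively. Put
\[ y_i=\varphi(X,aX)^{i-1}\quad(1\le i\le\lambda),\qquad r_v=c_v/\abs a_v^+ . \]
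The $y_i$ are algebraic functions and solve a diagonal operator of finite size. They are linearly independent over $\Qbar(X)$, since $f(X,aX)$ is non-constant with simple roots for large~$a$. So there are no non-zero trivial linear relations. We may take $\rho=\rho_0=\log a+O(1)$.

\subsubsection{Construction of relations}
Let $\xi$ be as above; all but finitely many such $\xi$ are ordinary. At a relevant place, we have $\beta=\zeta^j\varphi(\xi,a\xi)$ for some $j\in\{1,\dotsc,\lambda\}$. Since $\abs\omega_v=1$, inequality \eqref{eqn:avoid} forces $j\le\nu$. So the $\kappa$ linearly independent polynomials
\[ Y^i\prod_{j=1}^\nu(\zeta^jY-\beta)\qquad(0\le i<\kappa) \]
vanish at $\varphi(\xi,a\xi)$ at every relevant place. They have degree less than $\lambda$, so they define $\kappa$ independent linear global relations between $y_1,\dotsc,y_\lambda$.

By \eqref{eqn:lower}, with $a$ sufficiently large, no constant below $\lambda/(\lambda-t\nu)$ is admissible in Theorem~\ref{main}(ii). As $t\to\sqrt{\lambda/\nu}$, this tends to $1/(1-\sqrt{\nu/\lambda})=c(\kappa/\lambda)$. \qed

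\subsection{Exceptional points}\label{ssec:example}

Let $a,m\ge2$ be integers, $f=1+X^{m-1}-aX^m$ and $y=(1,\log f)^t$. Take $r_p=1$ for all primes $p$, and $r_\infty=\frac12a^{-1/m}$. The input data may be taken to be
\[ s=m,\quad \rho=\tfrac1m\log a+\log2,\quad \sigma_y=\rho+1,\quad \sigma_\Lambda=1,\quad H=\log(a+2). \]
At $\xi=1/a$, only the real place can be relevant, and there $\log f(\xi)=0$. So $Y_2$ is a strongly non-trivial global relation. As $a\to\infty$, we have $h(\xi)\sim s\rho$, while $\sigma_y\sim H/s\sim\rho$. Hence the exceptions in Theorem~\ref{essential} cannot be removed, and the leading term of \eqref{eqn:all} must grow linearly with~$s$.

\end{document}
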